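\documentclass[oneside,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:homotopy}}
\newtheorem*{thmC}{Theorem \ref{thm:example}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zr}{\widetilde{\mathbb{Z}}}
\newcommand{\pc}[1]{{#1}_p^{\wedge}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Hom}{Hom}

\title{Stable and unstable $p$-completion without nilpotence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

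\begin{abstract}
We prove that a $p$-complete space with countable mod $p$ homology and arbitrary fundamental group has a $p$-complete suspension spectrum precisely when each of its reduced integral homology groups is bounded $p$-torsion. For nilpotent spaces, Barthel and Bousfield gave such a criterion in terms of homotopy groups. We show that their condition is sufficient for every $p$-complete space, and necessary when the fundamental group is virtually solvable. It is not necessary in general: there is a torsion-free pro-$p$ group $G$ such that $K(G,1)$ and its suspension spectrum are both $p$-complete.
\end{abstract}

\maketitle

\section{Introduction}

A space can be completed at a prime $p$ before or after passing to its suspension spectrum, and the two results usually differ. Barthel and Bousfield \cite[Thm.~4.7]{BB} determined when they agree for nilpotent spaces: the suspension spectrum of a nilpotent $p$-complete space $X$ is again $p$-complete exactly when every $\pi_nX$ is bounded $p$-torsion. The completion of Bousfield and Kan \cite{BK} is defined for all spaces, but its homology is much harder to control without nilpotence, already for a wedge of circles \cite{Bou,IM,IIKM}. We know of no earlier extension of the theorem of Barthel and Bousfield to this setting.

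Our main result is a criterion that places no algebraic condition on the fundamental group.

\begin{thmA}
Let $X$ be a $p$-complete space with $H_*(X;\F_p)$ countable. Then $\Sigma^\infty X$ is $p$-complete if and only if $H_n(X;\Z)$ is bounded $p$-torsion for each $n\ge1$.
\end{thmA}

More precisely, if $H_n(X;\Z)$ is not bounded $p$-torsion, then the homology of $X$ fails to be derived $p$-complete in some positive degree at most $2n$, and this bound is optimal. It follows that $p$-completion never commutes with $\Sigma^\infty$ on a complex of finite type with nonzero reduced rational homology.

For nilpotent spaces, Serre theory translates between the condition on homology and the condition on homotopy. In general one of the two implications in the homotopical criterion survives, and the other holds for a class of fundamental groups containing all virtually solvable groups and all groups of finite exponent. No countability is needed here, so the next result contains \cite[Thm.~4.7]{BB}.

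\begin{thmB}
Let $X$ be a $p$-complete space. If $\pi_nX$ is bounded $p$-torsion for each $n$, then $\Sigma^\infty X$ is $p$-complete. The converse holds if $\pi_1X$ has a finite normal series each of whose factors is abelian or of finite exponent.
\end{thmB}

Without a hypothesis on $\pi_1X$ the converse is false, so the passage from homotopy to homology in Theorem~\ref{thm:main} cannot be avoided.

\begin{thmC}
There is a $p$-complete space $X$ with countable mod $p$ homology such that $\Sigma^\infty X$ is $p$-complete, while $\pi_nX$ is nontrivial and torsion-free for all $n\ge1$. There is also a nontrivial torsion-free pro-$p$ group $G$ such that $K(G,1)$ and $\Sigma^\infty K(G,1)$ are $p$-complete.
\end{thmC}

The group $G$ is rationally acyclic as a discrete group. Two questions remain open: whether countability can be dropped from Theorem~\ref{thm:main} for fundamental groups not covered by Theorem~\ref{thm:homotopy}, and whether the homotopical criterion can fail when the mod $p$ homology is finite in each degree.

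The method of \cite{BB} is to push rational classes forward from completed spheres, and Theorem~\ref{thm:homotopy} rests on an equivariant form of it. For Theorem~\ref{thm:main} there need not be any spherical classes, and we argue by Baire category. If $\Sigma^\infty X$ is $p$-complete, then the chain $[x]+[y]$ can be recovered, up to homotopy, from its image in the completed chain complex. In Section~\ref{sec:measurable} we make this recovery measurable. We then show that it can be run on two generic inputs at once, which forces $z\times z=0$ for every rational class $z$ of positive degree. The examples of Section~\ref{sec:examples} come from congruence subgroups of $p$-adic Banach algebras that admit an Eilenberg swindle.

\subsection*{Conventions}
We fix a prime $p$. Spaces are simplicial sets, and those in the statements of our theorems are pointed and connected. A space is $p$-complete if the map $X\to\pc X$ to its Bousfield--Kan completion is an equivalence. A group, not necessarily nilpotent, is bounded $p$-torsion if its exponent is a power of $p$. Homology is unreduced, with integral coefficients unless others are shown. In $H_*(G)$ and $K(G,1)$ the group $G$ is always taken to be discrete. Finite sets count as countable.

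\section{Preliminaries on $p$-completion}

This section collects the known results that we use.

\subsection{Groups}
Let $L_0$ and $L_1$ be the derived functors of $p$-adic completion. An abelian group $A$ is derived $p$-complete if $A\to L_0A$ is bijective, and then $L_1A=0$. Such groups are closed under products, kernels, cokernels and extensions, and include the bounded $p$-torsion abelian groups. They have no nonzero $p$-divisible subgroups. They are $\Z_p$-modules, and all homomorphisms between them are $\Z_p$-linear. See \cite[Ch.~VI]{BK} and \cite[\S2]{BB}.

\begin{prop}[{\cite[Lem.~2.2, Cor.~3.3]{BB}}]\label{prop:bb}
A derived $p$-complete torsion abelian group is bounded $p$-torsion. For a connected space $X$, the spectrum $\Sigma^\infty X$ is $p$-complete if and only if $H_n(X)$ is derived $p$-complete for all $n\ge1$.
\end{prop}

\begin{thm}[Zelmanov, Moravec]\label{thm:zm}
Let $G$ be a bounded $p$-torsion group.
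\begin{enumerate}
\item If $G$ is residually nilpotent, then it is locally finite.
\item If $G$ is locally finite, then $H_n(G)$ is bounded $p$-torsion for each $n\ge1$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $p^e$ be the exponent of $G$. By \cite{Z1,Z2} there is a largest finite $k$-generator group $B_k$ of exponent dividing $p^e$. This gives (1), since finitely generated nilpotent torsion groups are finite. By \cite[Thm.~1.1]{Mor}, the number $|B_1|\cdots|B_n|$ annihilates $H_n$ of every finite group of exponent dividing $p^e$. (The bar complex is $\Z[\Hom(B_k,-)]$ in degree $k$, and $|B_k|$ kills $H_k(B_k)$, so the method of acyclic models applies.) Passing to the colimit over finite subgroups gives (2).
\end{proof}

\subsection{Spaces}
Call a connected space \emph{$p$-bounded} if it is nilpotent and each of its homotopy groups is bounded $p$-torsion. These are the $\F_p$-nilpotent spaces of \cite{BK}. By Serre theory their homology is bounded $p$-torsion in each positive degree.

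\begin{thm}[{Bousfield--Kan \cite[I.4--I.6, III.5--III.6]{BK}}]\label{thm:bk}
Let $Y$ be a connected space.
\begin{enumerate}
\item The space $\pc Y$ is the limit of a tower $\{R_sY\}$ of $p$-bounded Kan complexes and Kan fibrations with connected fibers. The $R_sY$ are countable if $Y$ is. The maps $H_k(Y;\F_p)\to\{H_k(R_sY;\F_p)\}_s$ are pro-isomorphisms.
\item If a map from $Y$ to a tower of fibrations $\{Y(s)\}$ of $p$-bounded Kan complexes induces pro-isomorphisms on mod $p$ homology, then $Y\to\lim Y(s)$ is the $p$-completion.
\item Mod $p$ homology equivalences induce equivalences of $p$-completions. If $Y\to\pc Y$ is a mod $p$ homology equivalence, then $\pc Y$ is $p$-complete.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:coinv}
Let $F\to E\to B$ be a fiber sequence, where $B$ is connected, $\pi_1B$ is locally finite, and the higher homotopy groups of $B$ are torsion. Then $H_*(E;\Q)\cong H_*(F;\Q)_{\pi_1B}$.
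\end{lem}
\begin{proof}
The universal cover of $B$ is rationally acyclic, and taking coinvariants is exact on $\Q[\pi_1B]$-modules. So the Serre spectral sequence is concentrated in its zeroth column.
\end{proof}

\section{Measurable chains}\label{sec:measurable}

The aim of this section is Proposition~\ref{prop:key}, which is the main step towards Theorem~\ref{thm:main}.

\begin{defn}
A \emph{Polish complex} is the limit $E$ of a given tower of Kan fibrations $\cdots\to E(2)\to E(1)$ between countable pointed connected Kan complexes, such that each $E\to E(s)$ has connected fibers. Maps of Polish complexes are induced by maps of towers.
\end{defn}

The set $E_k$ of $k$-simplices is then a Polish space. The fibers of the maps $E_k\to E(s)_k$ form a basis of clopen sets, which we call \emph{basic}.

\subsection{General position}

\begin{lem}\label{lem:position}
Let $f\colon E\to K$ be a map of Polish complexes such that $E\to E(t)\times_{K(t)}K$ is a Kan fibration for every $t$. Let $L_0\subseteq L$ be finite ordered simplicial complexes, and let $\phi\colon L_0\to E$ and $\psi\colon L\to K$ satisfy $f\phi=\psi|_{L_0}$. Fix $s,N\ge1$ and comeager sets $P\subseteq E_N$ and $Q\subseteq K_N$. Then $(\phi,\psi)$ is homotopic, through such pairs and over $E(s)$ and $K(s)$, to a pair which sends the nondegenerate $N$-simplices of $L_0$ into $P$ and those of $L$ into $Q$.
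\end{lem}
\begin{proof}
Let $\mathcal H$ be the set of pairs $\Phi\colon L_0\times\Delta^1\to E$, $\Psi\colon L\times\Delta^1\to K$ with $f\Phi=\Psi|_{L_0\times\Delta^1}$ which start at $(\phi,\psi)$ and become stationary in $E(s)$ and $K(s)$. This is a nonempty closed subspace of a finite product of Polish spaces. Each nondegenerate $N$-simplex $\tau$ of $L_0$, respectively $L$, gives a continuous map $\mathcal H\to E_N$, respectively $\mathcal H\to K_N$, by evaluation on $\tau\times\{1\}$. It suffices to show that these maps are open. The preimages of $P$ and $Q$ are then comeager, so they have a common point.

Fix $(\Phi,\Psi)\in\mathcal H$ and $t\ge s$. Let $\tau\subseteq L$, and let $\kappa\in K_N$ have the same image in $K(t)$ as $\Psi(\tau\times\{1\})$. As $K\to K(t)$ is a fibration with connected fibers, the two simplices are homotopic over $K(t)$. Extend this homotopy to a deformation of $\Psi$ over $K(t)$, relative to $L\times\{0\}$. By the hypothesis on $f$, its restriction to $L_0\times\Delta^1$ lifts to a deformation of $\Phi$ over $E(t)$, relative to $L_0\times\{0\}$. We arrive at a point of $\mathcal H$ which agrees with $(\Phi,\Psi)$ at level $t$ and evaluates to $\kappa$. So $\mathcal H\to K_N$ is open.

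For $\tau\subseteq L_0$ and the map to $E_N$, first deform $\Phi$ over $E(t)$ in the same way. Then compose with $f$ and extend to a deformation of $\Psi$ over $K(t)$, relative to $L\times\{0\}$.
\end{proof}

\subsection{Measurable lifts}
For a Polish space $S$, let $\mathbf C(S)$ be the smallest $\sigma$-algebra that contains the open sets and is closed under the Souslin operation. A map $S\to T$ of Polish spaces is \emph{measurable} if preimages of open sets lie in $\mathbf C(S)$. Composites and pairs of measurable maps are measurable. Every set in $\mathbf C(S)$ has the Baire property \cite[29.14]{Kec}. By the Jankov--von Neumann theorem \cite[18.1]{Kec}, for every nonempty analytic set $R\subseteq S\times T$ there is a measurable $g\colon S\to T$ with $(x,g(x))\in R$ for all $x$ in the projection of $R$.

We use these facts in the spirit of Moore's measurable cochains \cite{Moo}. An \emph{analytic group} is an abelian group $A$ with a surjection $q\colon S\to A$ from a Polish space such that the relation $q(x)-q(y)=q(z)$ is analytic. A homomorphism $A\to A'$ is analytic if its graph has analytic preimage in $S\times S'$. Polish abelian groups are analytic, and so are finite sums of analytic groups and cokernels of analytic homomorphisms. A map from a Polish space $T$ to $A$ is measurable if it has a measurable lift to $S$. By the Jankov--von Neumann theorem, these maps form a group $M(T,A)$, functorial for analytic homomorphisms, and a measurable map with values in the image of an analytic homomorphism lifts measurably along it. Thus $M(T,-)$ preserves exact sequences.

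Now let $S$ be a Polish space with base point $x_0$, and put $\Zr[S]=\Z[S]/\Z[x_0]$. An \emph{expression} is a finite sequence $e=(\epsilon_j,x_j)_{1\le j\le r}$ with $\epsilon_j=\pm1$ and $x_j\in S$. Its \emph{value} is $\sum\epsilon_j[x_j]\in\Zr[S]$. Its \emph{shape} consists of the sequence of signs and the set of pairs $0\le i,j\le r$ with $x_i=x_j$. Expressions form a Polish space, which the shapes divide into countably many Borel sets. Whether an expression has value zero depends only on its shape. In particular, $\Zr[S]$ is an analytic group.

For expressions $e,e'$ with the same signs, let $\langle e,e'\rangle$ be the expression $(\epsilon_j,(x_j,x_j'))_j$ in $S\times S$. If $e$ and $e'$ have the same shape, then $\langle e,e'\rangle$ has that shape as well. Hence:
\begin{equation}\label{eq:pair}
\text{if $e$ and $e'$ have the same shape and value $0$, then $\langle e,e'\rangle$ has value $0$.}
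\end{equation}

For the rest of the section, $X$ is a Polish complex whose stages $X(s)$ are $p$-bounded and have a single vertex. We regard simplicial abelian groups as chain complexes with $\partial=\sum(-1)^id_i$, and put
\[
C=\Zr[X],\qquad K(s)=\Zr[X(s)]/p^s,\qquad K=\lim K(s).
\]
Write $u$ for both natural maps $C\to K$ and $X\to K$. Let $D$ be the path object of $K$, with $D_k=K_{k+1}$, and let $d\colon D\to K$ be given by the last face operator. Since $K_0=0$, the last degeneracy gives a continuous contraction of $D$. Define
\[
E=X\times X\times D,\qquad f\colon E\to K,\qquad f(x,y,\gamma)=u(x)+u(y)+d\gamma,
\]
and let $q_1,q_2\colon E\to X$ be the first two projections.

Then $f$ is a surjective map of Polish complexes, and it satisfies the hypothesis of Lemma~\ref{lem:position}. Indeed, $d$ has a natural section in each degree, so $D\to D(t)\times_{K(t)}K$ is a surjective homomorphism and hence a fibration. The map in question is the composite of fibrations
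\[
E\to X\times X\times\bigl(D(t)\times_{K(t)}K\bigr)\cong\bigl(X\times X\times D(t)\bigr)\times_{K(t)}K\to E(t)\times_{K(t)}K,
\]
where the isomorphism adds $u(x)+u(y)$ to the last coordinate.

\begin{lem}\label{lem:lift}
Suppose that $u\colon C\to K$ induces isomorphisms on homology in degrees $\le m$. Then there are homomorphisms $\lambda\colon\Z[K_k]\to C_k$ for $k\le m+1$ and $h\colon\Z[E_k]\to C_{k+1}$ for $k\le m$, measurable on $K_k$ and $E_k$, such that
\begin{equation}\label{eq:identities}
\partial\lambda-\lambda\partial=0,\qquad \lambda f-q_1-q_2-\partial h-h\partial=0.
\end{equation}
\end{lem}
\begin{proof}
Let $\bar C$ be the truncation of $C$ which has $C_m/\partial C_{m+1}$ in degree $m$ and zero above, and define $\bar K$ likewise. For a Polish complex $T$, let $M(T,\bar C)\subseteq\Hom(\Z[T],\bar C)$ be the total complex of the groups $M(T_i,\bar C_j)$. The cone of $\bar C\to\bar K$ is a bounded exact complex of analytic groups, and it stays exact under each $M(T_i,-)$. So $M(T,\bar C)\to M(T,\bar K)$ is a quasi-isomorphism.

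Taking $T=K$, we find a measurable chain map $\bar\lambda\colon\Z[K]\to\bar C$ such that $u\bar\lambda$ is measurably homotopic to the evaluation map $[\kappa]\mapsto\kappa$. Then $u(\bar\lambda f-q_1-q_2)$ is measurably homotopic to $[x,y,\gamma]\mapsto d\gamma$, which is measurably null-homotopic by the contraction of $D$. Taking $T=E$, we obtain a measurable $\bar h$ with $\bar\lambda f-q_1-q_2=\partial\bar h+\bar h\partial$.

Lift the components of $\bar\lambda$ and $\bar h$ with target $\bar C_m$ measurably to $C_m$. This defines $\lambda$ and $h$ except in their top degrees. The measurable maps $\lambda\partial$ on $K_{m+1}$ and $\lambda f-q_1-q_2-h\partial$ on $E_m$ take values in $\partial C_{m+1}$. Measurable lifts of them to $C_{m+1}$ supply the remaining components.
\end{proof}

\subsection{Vanishing of rational homology}

\begin{prop}\label{prop:key}
Let $n\ge1$. If $u\colon C\to K$ induces isomorphisms on homology in degrees $\le2n$, then $H_n(X;\Q)=0$.
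\end{prop}
\begin{proof}
Put $m=2n$ and $N=m+1$. Take $\lambda$ and $h$ from Lemma~\ref{lem:lift}, together with measurable choices of expressions for their values on simplices. Below, the homology of $K$ means its homology as a space.

\emph{Step 1: types.} Evaluate the left-hand sides of \eqref{eq:identities} on a simplex and expand them in a fixed order, without cancellation. This gives expressions of value zero. The \emph{type} of an $N$-simplex of $K$ is the list of the shapes of the expressions for $\lambda$ and for $\partial\lambda-\lambda\partial$ on all its faces, including the simplex itself. The type of an $N$-simplex of $E$ is the list of the shapes of the expressions for $\lambda f$, for $h$, and for $\lambda f-q_1-q_2-\partial h-h\partial$ on all its proper faces.

There are countably many types, and the simplices of each type form a set with the Baire property. So every nonempty open set contains a basic set in which one type is comeager. Choose such a basic set $V\subseteq K_N$, the fiber over $\bar\kappa\in K(r)_N$. Then choose such a basic set $U\subseteq f^{-1}(V)$, the fiber over $\bar\sigma\in E(s)_N$, with $s\ge r$.

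\emph{Step 2: a cycle in $U\times U$ which bounds in $V\times V$.} Let $z\in H_n(X;\Q)$, and let $a,b\in H_n(E;\Q)$ be its images under the inclusions of the two factors $X$. Then $f_*a=f_*b$. The class $w=a\times(a-b)\in H_m(E\times E;\Q)$ therefore satisfies
\begin{equation}\label{eq:w}
(f\times f)_*w=0,\qquad(q_1\times q_1)_*w=z\times z,\qquad(q_2\times q_2)_*w=0.
\end{equation}
Let $Z_E\to\Delta^N$ be the pullback of $E\times E\to E(s)\times E(s)$ along $(\bar\sigma,\bar\sigma)$. Let $Z_K\to\Delta^N$ be the pullback of $K\times K\to K(r)\times K(r)$ along $(\bar\kappa,\bar\kappa)$. The map $f\times f$ induces $Z_E\to Z_K$ over $\Delta^N$. By Lemma~\ref{lem:coinv}, $Z_E\to E\times E$ is surjective on rational homology. By the same lemma $Z_K\to K\times K$ is bijective on rational homology, since $K\to K(r)$ is a principal fibration with connected fiber. So $w$ lifts to a class $\tilde w\in H_m(Z_E;\Q)$ which dies in $Z_K$.

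Consequently there are finite simplicial complexes $L_0\subseteq L$ of dimension at most $N$, a rational $m$-cycle $c$ of $L_0$ which bounds in $L$, and compatible maps $|L_0|\to|Z_E|$ and $|L|\to|Z_K|$, the first of which sends $[c]$ to $\tilde w$. After barycentric subdivision there is a map $L\to\Delta^N$ which is injective on each simplex, and we use it to order the vertices of each simplex. Along every simplex of $L$, glue in a copy of $\Delta^N$ by the corresponding face, and add this copy to $L_0$ if the simplex lies in $L_0$. The homotopy type of the pair is unchanged, and now both $L_0$ and $L$ are unions of $N$-simplices.

Since $Z_E$ and $Z_K$ are Kan fibrations over the contractible base $\Delta^N$, our maps can be replaced, up to homotopy, by strictly compatible simplicial maps over $\Delta^N$. Projecting, we get
\[
\phi=(\phi_1,\phi_2)\colon L_0\to E\times E,\qquad\psi=(\psi_1,\psi_2)\colon L\to K\times K
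\]
with $f\phi_i=\psi_i|_{L_0}$ and $\phi_*[c]=w$. They send nondegenerate $N$-simplices into $U\times U$ and $V\times V$, respectively.

\emph{Step 3: pairing the identities.} Pairs of simplices of equal type are comeager in $U\times U$ and in $V\times V$. Add the complements of these clopen sets and apply Lemma~\ref{lem:position} to $f\times f$. The deformation is over level $s$, so the $N$-simplices stay in $U\times U$ and $V\times V$. We may thus assume that $\phi_1\tau$ and $\phi_2\tau$ have the same type for every nondegenerate $N$-simplex $\tau$ of $L_0$, and likewise for $\psi$ on $L$.

Every simplex is a face of an $N$-simplex. So the values of the expressions
\[
\Lambda(\tau)=\langle\lambda(\psi_1\tau),\lambda(\psi_2\tau)\rangle,\qquad H(\tau)=\langle h(\phi_1\tau),h(\phi_2\tau)\rangle
\]
define homomorphisms to $\Zr[X\times X]$ from the simplicial chains of $L$, and from those of $L_0$ in degrees $\le m$. Pairing commutes with face operators and with concatenation. Hence \eqref{eq:pair} and \eqref{eq:identities} give
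\[
\partial\Lambda=\Lambda\partial,\qquad\Lambda|_{L_0}-(q_1\times q_1)\phi-(q_2\times q_2)\phi=\partial H+H\partial.
\]
By the first identity $\Lambda(c)$ is a boundary. The second identity and \eqref{eq:w} now show that $z\times z=0$ in $H_m(X\times X;\Q)$. By the K\"unneth theorem, $z=0$.
\end{proof}

\section{The comparison}

We first prove the homological criterion and then turn to homotopy groups.

\subsection{Homology groups}

\begin{prop}\label{prop:range}
Let $X$ be a $p$-complete space with $H_*(X;\F_p)$ countable, and let $n\ge1$. If $H_k(X)$ is derived $p$-complete for $1\le k\le2n$, then $H_n(X)$ is bounded $p$-torsion.
\end{prop}
\begin{proof}
Choose a countable connected subcomplex of $X$ which carries $H_*(X;\F_p)$, and enlarge it countably often to kill the kernel on homology. The union is a countable subcomplex $Y$ such that $Y\to X$ is a mod $p$ homology equivalence. By Theorem~\ref{thm:bk}, $X\simeq\lim R_sY$. Let $X(s)\subseteq R_sY$ consist of the simplices all of whose vertices are the base point. Since the fibers in the tower $\{R_sY\}$ are connected, $\{X(s)\}$ is an equivalent tower of fibrations. We replace $X$ by its limit and use the notation of Section~\ref{sec:measurable}.

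The map $X\to\{X(s)\}$ induces pro-isomorphisms on homology with coefficients in $\F_p$, and hence in each $\Z/p^r$. All the towers of complexes involved have surjective transition maps. So $C/p^r\to\lim_s\Zr[X(s)]/p^r$ is a quasi-isomorphism, and so is the limit $\lim_rC/p^r\to K$ of these maps. As $C$ is a complex of free abelian groups, we obtain exact sequences of homology groups of chain complexes
\[
0\to L_0H_k(C)\to H_k(K,\partial)\to L_1H_{k-1}(C)\to0.
\]
Thus $u\colon C\to K$ induces isomorphisms in degrees $\le2n$. By Proposition~\ref{prop:key} the group $H_n(X)$ is torsion, and Proposition~\ref{prop:bb} completes the proof.
\end{proof}

The bound $2n$ cannot be lowered: $H_k(K(\Z_p,n))$ is $\Z_p$ for $k=n$, and is a finite $p$-group in the stable range $n<k<2n$.

\begin{thm}\label{thm:main}
Let $X$ be a $p$-complete space with $H_*(X;\F_p)$ countable. Then $\Sigma^\infty X$ is $p$-complete if and only if $H_n(X;\Z)$ is bounded $p$-torsion for each $n\ge1$.
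\end{thm}
\begin{proof}
Combine Propositions~\ref{prop:bb} and~\ref{prop:range}.
\end{proof}

\begin{cor}
Let $Y$ be a connected complex of finite type with $H_n(Y;\Q)\ne0$ for some $n\ge1$. Then $\Sigma^\infty Y\to\Sigma^\infty(\pc Y)$ is not the $p$-completion of $\Sigma^\infty Y$.
\end{cor}
\begin{proof}
Otherwise $Y\to\pc Y$ is a mod $p$ homology equivalence, so $\pc Y$ is $p$-complete with countable mod $p$ homology. Its suspension spectrum is $p$-complete and $H_n(\pc Y)\cong H_n(Y)\otimes\Z_p$ is not torsion. This contradicts Theorem~\ref{thm:main}.
\end{proof}

\subsection{Homotopy groups}
Write $S^n_p$ for the $p$-completion of $S^n$. Barthel and Bousfield detect incompleteness by classes in $H_{2n}(S^n_p)$ \cite[Lem.~4.3, Prop.~4.5]{BB}. A positivity argument shows that such classes survive the passage to coinvariants.

\begin{lem}\label{lem:detect}
Let $\tilde X\to X$ be a connected regular covering with locally finite group $\Gamma$. Let $M$ be a derived $p$-complete abelian group with a $\Gamma$-action, put $W=M\otimes\Q$, and let $H_n(\tilde X;\Q)\to W$ be an equivariant homomorphism, where $n\ge1$. Suppose that for some map $S^n_p\to\tilde X$ the composite $\Z_p=H_n(S^n_p)\to W$ is $a\mapsto ax$ with $x\ne0$. Then $H_{2n}(X)$ is not derived $p$-complete.
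\end{lem}
\begin{proof}
Choose $t\in\Z_p$ transcendental over $\Q$. The Whitehead product on $\pi_nS^n_p=\Z_p$ is $\Z_p$-bilinear, and trivial if $n=1$. So $[t^2,1]+[-t,t]=0$, and these four elements define a map $(S^n\times S^n)\#(S^n\times S^n)\to S^n_p$. Let $y\in H_{2n}(S^n_p)$ be the image of the fundamental class. The component of its rational coproduct in bidegree $(n,n)$ is
\[
\delta=t^2\otimes1+(-1)^n\,1\otimes t^2-(1+(-1)^n)\,t\otimes t.
\]
This is a nonzero element of the domain $R=\Q(t)\otimes_\Q\Q(t)\subseteq\Q_p\otimes_\Q\Q_p$.

By Lemma~\ref{lem:coinv}, the coproduct induces a homomorphism
\[
H_{2n}(X;\Q)\cong H_{2n}(\tilde X;\Q)_\Gamma\to(W\otimes_\Q W)_\Gamma,
\]
which takes the image of $y$ to the class of $\delta\cdot(x\otimes x)$. Suppose this class is zero. Then it is already zero in the coinvariants of a finite subgroup $F\subseteq\Gamma$. The action is $R$-linear, so $\delta\sum_{g\in F}gx\otimes gx=0$. Since $W\otimes_\Q W$ is a free $R$-module, the sum itself vanishes. But if $\ell\colon W\to\Q$ is $\Q$-linear with $\ell(x)=1$, then $\ell\otimes\ell$ takes the sum to $\sum_g\ell(gx)^2>0$.

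Hence $H_{2n}(S^n_p)\to H_{2n}(X)$ is nonzero. Its source is $p$-divisible because $H_{2n}(S^n_p;\F_p)=0$, so its target is not derived $p$-complete.
\end{proof}

\begin{thm}\label{thm:homotopy}
Let $X$ be a $p$-complete space. If $\pi_nX$ is bounded $p$-torsion for each $n$, then $\Sigma^\infty X$ is $p$-complete. The converse holds if $\pi_1X$ has a finite normal series each of whose factors is abelian or of finite exponent.
\end{thm}
\begin{proof}
The Milnor sequences of the tower $\{R_sX\}$ show that $\pi_nX$ is derived $p$-complete for $n\ge2$. They also give an extension
\[
1\to A\to\pi_1X\to G\to1,\qquad A={\lim}^1\pi_2R_sX,\quad G=\lim\pi_1R_sX,
\]
in which $A$ is a derived $p$-complete abelian group.

Suppose first that all $\pi_nX$ are bounded $p$-torsion. Then $A$ and, by Theorem~\ref{thm:zm}(1), $G$ are locally finite, and hence so is $\pi_1X$. Let $\tilde X$ be the universal cover, and consider the spectral sequence $H_i(\pi_1X;H_j(\tilde X))\Rightarrow H_{i+j}(X)$. The terms with $j>0$ are bounded $p$-torsion since $\tilde X$ is $p$-bounded. The terms with $j=0<i$ are bounded $p$-torsion by Theorem~\ref{thm:zm}(2). So $H_n(X)$ is bounded $p$-torsion for $n\ge1$, and Proposition~\ref{prop:bb} applies.

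Conversely, suppose that $\Sigma^\infty X$ is $p$-complete and that $\pi_1X$ has a series as stated. Give $G$ the limit topology. The closures of the images of the terms of the series form a normal series $G=G_0\supseteq\dots\supseteq G_r=1$, again with factors that are abelian or of finite exponent. Each $G/G_i$ and each $G_i/G_{i+1}$ is the limit of the corresponding tower of subquotients of the groups $\pi_1R_sX$.

We show by induction that $G/G_i$ is bounded $p$-torsion, and hence locally finite by Theorem~\ref{thm:zm}(1). Assume this for $i$, and put $M=G_i/G_{i+1}$. If $M$ has finite exponent, then it is bounded $p$-torsion. Otherwise it is abelian and derived $p$-complete. Suppose that $x\in M$ has infinite order. Lift $x$ to $\pi_1X$ and complete to obtain a map $S^1_p\to X$. The induced homomorphism $\Z_p\to G$ is continuous, as each $\pi_1R_sX$ is bounded $p$-torsion. So it lands in $G_i$ and induces $a\mapsto ax$ in $M$. Lemma~\ref{lem:detect}, applied to the covering with group $G/G_i$, now contradicts the completeness of $H_2(X)$. Therefore $M$ is torsion, and so bounded $p$-torsion.

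Thus $G$ is bounded $p$-torsion and locally finite. The same argument, with $M=A$ and the covering with group $G$, shows that $A$ is bounded $p$-torsion. So $\pi_1X$ is bounded $p$-torsion and locally finite.

Finally, suppose that $n\ge2$ is minimal with $\pi_nX$ not torsion. Then the universal cover satisfies $H_n(\tilde X;\Q)\cong\pi_nX\otimes\Q$. An element of infinite order gives a map $S^n_p\to\tilde X$, and Lemma~\ref{lem:detect} with $M=\pi_nX$ contradicts the completeness of $H_{2n}(X)$. So all $\pi_nX$ with $n\ge2$ are torsion, and hence bounded $p$-torsion.
\end{proof}

\section{Torsion-free examples from $p$-adic Banach algebras}\label{sec:examples}

We now show that the hypothesis on $\pi_1X$ in Theorem~\ref{thm:homotopy} cannot be removed. The construction is a $p$-adic counterpart of the acyclicity of infinite general linear groups \cite{Wag,HM}. It uses Wagoner's infinite sum rings \cite{Wag}, a variant of Quillen's use of central scalars to compare affine and linear groups \cite{Qui}, and a stability argument for towers of congruence subgroups. For earlier results on the homology of such towers, see \cite{Sus,Iwa}.

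A \emph{Banach algebra} is a $\Q_p$-algebra $B$, not necessarily unital, which is complete for a submultiplicative ultrametric norm. In unital algebras we require $\|1\|=1$, and matrix algebras carry the maximum norm. Write $B^\circ$ for the closed unit ball. For $s\ge1$ put
\[
\Gamma_s(B)=1+p^sB^\circ,\qquad h_k(B)=\{H_k(\Gamma_s(B))\}_s,
\]
where the unit is adjoined formally if necessary. Then $h_k$ is a functor from Banach algebras and continuous homomorphisms to the abelian category of pro-abelian groups.

\begin{lem}\label{lem:center}
Let $B$ be a unital Banach algebra and $Y$ a connected simplicial left or right $B^\circ$-module without $p$-torsion. For $i\ge0$ and $q\ge1$, the tower $\{H_i(\Gamma_s(B);H_q(p^sY))\}_s$ is pro-zero. Here $H_q(p^sY)$ is the homology of the underlying space.
\end{lem}
\begin{proof}
Fix $s$. For $a\in\Z$, let $\chi(a)$ be the endomorphism of $H_i(\Gamma_s(B);H_q(p^sY))$ induced by multiplication by $a$ on $p^sY$. Then $\chi$ is multiplicative and $\chi(0)=0$. Also $\chi(a)=1$ for $a\equiv1\bmod p^s$, since central elements of a group act trivially on its homology with any coefficients.

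Let $e_j$ be the endomorphism of $(p^sY)^{q+1}$ which replaces the $j$th coordinate by zero, for $0\le j\le q$. On $H_q$, the operator $\prod_j(1-e_{j*})$ projects onto the homology of the $(q+1)$-fold smash power, which is zero in degree $q$. Precomposing with $y\mapsto(p^{sj}y)_j$ and postcomposing with the sum map gives
\[
\sum_{S\subseteq\{0,\dots,q\}}(-1)^{|S|}\chi\Bigl(\sum_{j\in S}p^{sj}\Bigr)=0.
\]
For nonempty $S$ we have $\chi(\sum_{j\in S}p^{sj})=\chi(p^{s\min S})$. So the terms with a given minimum less than $q$ cancel, and $\chi(p^{sq})=0$. Under the isomorphism $p^{sq}\colon p^sY\cong p^{s+sq}Y$, the transition map from level $s+sq$ to level $s$ factors through $\chi(p^{sq})$.
\end{proof}

For a unital left Banach $B$-module $M$, let $B\ltimes M$ be $B\oplus M$ with product $(b,m)(b',m')=(bb',bm')$. For a right module, use $(bb',mb')$ instead. The group $\Gamma_s(B\ltimes M)$ is the semidirect product of $\Gamma_s(B)$ and $p^sM^\circ$. Its Lyndon--Hochschild--Serre spectral sequence and Lemma~\ref{lem:center} for $Y=K(M^\circ,1)$ show that the projection induces an isomorphism
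\begin{equation}\label{eq:affine}
h_k(B\ltimes M)\cong h_k(B).
\end{equation}

\begin{lem}\label{lem:corner}
For a unital Banach algebra $A$, the two diagonal corner embeddings $A\to M_2(A)$ induce the same map on $h_k$.
\end{lem}
\begin{proof}
Fix $s$, and consider the continuous homomorphisms
\[
\alpha_1(x)=\mat x000,\quad\alpha_2(x)=\mat x{p^{-s}x}00,\quad\alpha_3(x)=\mat0{p^{-s}x}0x,\quad\alpha_4(x)=\mat000x.
\]
The matrices supported in the first row form an algebra $A\ltimes A$, and $\alpha_1,\alpha_2$ are sections of its projection. They agree on $h_k$ by \eqref{eq:affine}. The same holds for $\alpha_3,\alpha_4$, using the second column. Finally, $\alpha_2$ and $\alpha_3$ are conjugate by $\mat10{p^s}1\in\Gamma_s(M_2(A))$. So $\alpha_1$ and $\alpha_4$ induce the same map $H_k(\Gamma_t(A))\to H_k(\Gamma_s(M_2(A)))$ for large $t$. As $s$ was arbitrary, the lemma follows.
\end{proof}

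\begin{defn}
An \emph{infinite sum algebra} is a unital Banach algebra $A$ with elements $a_0,a_1,b_0,b_1$ and a continuous endomorphism $\omega$ such that
\[
b_ia_j=\delta_{ij},\qquad a_0b_0+a_1b_1=1,\qquad\omega(x)=a_0xb_0+a_1\omega(x)b_1.
\]
\end{defn}

\begin{prop}\label{prop:acyclic}
If $A$ is an infinite sum algebra, then $h_k(A)=0$ for all $k\ge1$.
\end{prop}
\begin{proof}
We have $A^n\cong A$ as right modules, and so $M_n(A)\cong A$ as topological algebras, for all $n\ge1$. Assume inductively that $h_j(A)=0$ for $0<j<k$.

We first show that corner embeddings vanish on $h_k$. Put $\iota_j(x)=a_jxb_j$. The isomorphism $M_2(A)\to A$, $(x_{ij})\mapsto\sum a_ix_{ij}b_j$, and Lemma~\ref{lem:corner} show that $\iota_0$ and $\iota_1$ induce the same endomorphism $\iota$ of $h_k(A)$. The same formula with $(a_1^2,b_1^2)$ in place of $(a_1,b_1)$ still defines a homomorphism, so $\iota=\iota^2$. By the K\"unneth theorem and the inductive hypothesis, $h_k(A\times A)\cong h_k(A)\oplus h_k(A)$. The identity for $\omega$ therefore gives $\omega_*=\iota+\iota\omega_*$. Applying $\iota$ yields $\iota\omega_*=\iota+\iota\omega_*$, so $\iota=0$. Using $A^{n-1}\cong A$, we conclude that each of the $n$ corner embeddings $M_{n-1}(A)\to M_n(A)$ is zero on $h_k$, for $n\ge2$.

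Now let $n=k+2$, and let $e_1,\dots,e_n$ be the standard columns in $A^n$. The group $\Gamma_s(M_n(A))$ acts on the join $T_s$ of the $n$ discrete sets $e_j+p^s(A^\circ)^n$. This join is $k$-connected, so its equivariant homology in degree $k$ is $H_k(\Gamma_s(M_n(A)))$. Any choice of one column from each of the $n$ sets is an element of the group. So the simplex $(e_1,\dots,e_n)$ is a strict fundamental domain. The stabilizer of its face $(e_j)_{j\in J}$ is $\Gamma_s(B_J)$, where $B_J$ is the algebra of matrices whose columns indexed by $J$ vanish. The isotropy spectral sequences \cite[VII.7]{Bro} are natural in $s$, and give a spectral sequence of pro-abelian groups
\[
E^1_{i,q}=\bigoplus_{|J|=i+1}h_q(B_J)
\]
which converges in total degree $k$ to $h_k(M_n(A))$.

For $|J|=n$ we have $B_J=0$. Otherwise $B_J$ has the form $M_{n-|J|}(A)\ltimes M$, so $h_q(B_J)\cong h_q(M_{n-|J|}(A))$ by \eqref{eq:affine}. Hence the rows $0<q<k$ vanish. The row $q=0$ is the chain complex of a simplex, so $E^2_{k,0}=0$. It follows that the corner embeddings induce an epimorphism $\bigoplus_jh_k(M_{n-1}(A))\to h_k(M_n(A))$. This map is zero, so $h_k(A)\cong h_k(M_n(A))=0$.
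\end{proof}

\begin{ex}\label{ex:algebra}
Put $\ell(i)=\lfloor\log_2i\rfloor$. Let $A$ be the set of matrices $x=(x_{ij})_{i,j\ge1}$ over $\Q_p$ with
\[
\|x\|=\sup_{i,j}\,|x_{ij}|\,p^{|\ell(i)-\ell(j)|}<\infty.
\]
The entries in each row and column tend to zero, so matrix products converge. The norm is submultiplicative by the triangle inequality, and $A$ is a unital Banach algebra. Define $a_0e_i=e_{2i-1}$ and $a_1e_i=e_{2i}$, and let $b_0,b_1$ be the transposes. Let $\omega(x)$ have the entry $x_{ij}$ at each position $(2^r(2i-1),2^r(2j-1))$ with $r\ge0$, and zeros elsewhere. Since $\ell(2i)=\ell(i)+1$ and $\ell(2i-1)-\ell(i)\in\{0,1\}$, the $a_j$ and $b_j$ lie in $A$ and $\|\omega(x)\|\le p\|x\|$. So $A$ is an infinite sum algebra.

In the topology of entrywise convergence, $A^\circ=\prod_{i,j}p^{|\ell(i)-\ell(j)|}\Z_p$ is a compact, totally disconnected topological ring. Thus $\Gamma_2(A)$ is a profinite group. It is pro-$p$, as $g^{p^r}\to1$ for each of its elements $g$.

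The smallest unital $\Q$-subalgebra of $A$ which contains the $a_j$ and $b_j$ and is stable under $\omega$ is countable. Its norm closure $A'$ is a separable infinite sum algebra.
\end{ex}

\begin{thm}\label{thm:example}
There is a $p$-complete space $X$ with countable mod $p$ homology such that $\Sigma^\infty X$ is $p$-complete, while $\pi_nX$ is nontrivial and torsion-free for all $n\ge1$. There is also a nontrivial torsion-free pro-$p$ group $G$ such that $K(G,1)$ and $\Sigma^\infty K(G,1)$ are $p$-complete.
\end{thm}
\begin{proof}
Let $B$ be any infinite sum algebra, and put $\Gamma_s=\Gamma_s(B)$ and $G=\Gamma_2$. For $x\in p^2B^\circ$ and any prime $l$, the binomial formula gives $\|(1+x)^l-1\|=|l|\,\|x\|$. So $G$ is torsion-free, and it contains $1+p^2\ne1$.

Let $Y$ be either $0$ or the simplicial $B^\circ$-module $\prod_{n\ge2}K(B^\circ,n)$, in the standard model, which is finitely generated and free in each degree. Form the Borel constructions
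\[
X=Y_{hG},\qquad X(s)=(Y/p^sY)_{h(G/\Gamma_s)}\quad(s\ge2).
\]
Then $X=\lim X(s)$ because $B$ is complete. Each $X(s)$ is $p$-bounded: we have $[\Gamma_i,\Gamma_j]\subseteq\Gamma_{i+j}$ and $\Gamma_i^p\subseteq\Gamma_{i+1}$, and $G$ acts trivially on $p^iB^\circ/p^{i+1}B^\circ$.

The fiber of $X\to X(s)$ is $F(s)=(p^sY)_{h\Gamma_s}$. By Lemma~\ref{lem:center} and Proposition~\ref{prop:acyclic}, the tower $\{H_i(\Gamma_s;H_q(p^sY))\}_s$ is pro-zero for $(i,q)\ne(0,0)$. So $\{H_k(F(s))\}_s$ is pro-zero for $k\ge1$. The Serre spectral sequences of $F(s)\to X\to X(s)$ now show that
\[
H_k(X)\to\{H_k(X(s))\}_s
\]
is a pro-isomorphism for every $k$. The same follows with coefficients in $\F_p$, so $X$ is $p$-complete by Theorem~\ref{thm:bk}(2). Moreover, $H_k(X)$ embeds in $H_k(X(s))$ for large $s$. It is therefore bounded $p$-torsion for $k\ge1$, and $\Sigma^\infty X$ is $p$-complete by Proposition~\ref{prop:bb}.

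For the first assertion, take $B=A'$ from Example~\ref{ex:algebra} and $Y\ne0$. Then $\pi_1X=G$ and $\pi_nX=B^\circ$ for $n\ge2$. The spaces $X(s)$ are countable, and hence so is the homology of $X$. For the second assertion, take $B=A$ and $Y=0$.
\end{proof}

\end{document}
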